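\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}

\def\RR{\mathbb{R}}
\def\M{\mathrm{Mat}}
\DeclareMathOperator{\supp}{supp}

\title[Commuting pairs of $2\times 2$ matrices]{A short proof of Mudgal's theorem on commuting pairs of $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mudgal proved that if two matrices, drawn independently from a finitely-supported probability measure on $\M_2(\RR)$, commute with probability at least $\varepsilon$, then some $2$-dimensional subspace has measure at least $\varepsilon/8$. We give a self-contained proof, a few lines long, which replaces $\varepsilon/8$ by $\varepsilon/2$. The new constant is best possible.
\end{abstract}

\maketitle

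\section{Introduction}

The probability that two random elements of a finite group commute has been studied since the work of Erd\H{o}s--Tur\'an \cite{ET1968}. Gustafson \cite{Gu1973} showed that it is at most $5/8$ unless the group is abelian, and Neumann \cite{Ne1989} described the groups for which it is bounded away from zero. Commuting pairs of matrices were counted over finite fields by Feit--Fine \cite{FF1960}. For integer matrices of bounded height, see the work of Browning--Sawin--Wang \cite{BSW2025} and Chapman--Mudgal \cite{CM2025}.

Mudgal \cite{Mu2024} obtained a structure theorem for arbitrary weighted sets of real $2\times 2$ matrices with many commuting pairs. To state it, fix a finitely-supported probability measure $\mu$ on the space $\M_2(\RR)$ of such matrices, and put
\[
T(\mu)=\sum_{X,Y\in\supp(\mu)}\mu(X)\mu(Y)\mathds{1}_{XY=YX}
\ \ \text{and} \ \
\delta(\mu)=\max_{\dim V\leq 2}\mu(V),
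\]
where $V$ runs over linear subspaces of $\M_2(\RR)$. Equivalently, $\delta(\mu)$ is the largest measure of a subset of $\supp(\mu)$ whose span has dimension at most $2$. His result \cite[Theorem 1.1]{Mu2024} is the inequality $T(\mu)\leq 8\,\delta(\mu)$. We give a short proof of the following stronger statement.

\begin{theorem}\label{main}
Every finitely-supported probability measure $\mu$ on $\M_2(\RR)$ satisfies
\begin{equation}\label{bound}
T(\mu)\leq 2\,\delta(\mu)-\delta(\mu)^2 .
\end{equation}
\end{theorem}

In particular, if $T(\mu)\geq\varepsilon$, then some $2$-dimensional subspace contains a finite set of measure at least $\varepsilon/2$.

The proof observes that $X$ and $Y$ fail to commute as soon as they avoid two small subspaces in turn: $X$ avoids the line of scalar matrices, and then $Y$ avoids the plane of matrices commuting with $X$. Each step succeeds with probability at least $1-\delta(\mu)$.

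Both ingredients are classical. The two-step count is the standard proof of Gustafson's bound \cite{Gu1973}, where the steps succeed with probabilities at least $3/4$ and $1/2$. That a non-scalar $2\times2$ matrix has a $2$-dimensional centraliser is textbook linear algebra, and it has recently been used to count integer matrices by Afifurrahman--Wicaksono \cite[\S3]{AW2026}. We need only the upper bound on the dimension, and we prove it in full by the usual cyclic vector argument.

The only earlier proof of Mudgal's theorem known to us is the original one in \cite[\S3]{Mu2024}. It also sets the scalar matrices aside, and its key step \cite[Lemma 3.1]{Mu2024} is equivalent to the above dimension bound. That lemma is proved by intersecting a $3$-dimensional space with three coordinate planes and solving three systems of equations. The theorem is then derived by passing to a third moment, sorting triples of matrices by their linear dependences and applying H\"older's inequality twice. Here a single injective map takes the place of the three systems. Applying the definition of $\delta(\mu)$ to the centraliser itself then removes the whole moment argument, along with its loss in the constant. The estimates for product measures in \cite{Mu2024} are independent of this theorem, and we do not revisit them.

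Our second result, which plays no part in the proof of the first, shows that \eqref{bound} is sharp even for uniform measures on finite sets.

\begin{Proposition}\label{sharp}
For all integers $m\geq1$ and $N\geq2$, there is a set of $m+N$ matrices in $\M_2(\RR)$ whose uniform probability measure $\mu$ satisfies
\[
\delta(\mu)=\frac{m+1}{m+N}
\ \ \text{and} \ \
1-T(\mu)=\frac{N}{N-1}\,(1-\delta(\mu))^2 .
\]
\end{Proposition}

For instance, $m\geq2$ and $N=m^2$ give $\delta(\mu)=1/m$ and $T(\mu)=2/(m+1)$. Hence $2$ is the least constant $C$ for which $T(\mu)\leq C\delta(\mu)$ always holds. Moreover, if $N\to\infty$ with $m/(m+N)\to t\in(0,1)$, then $\delta(\mu)\to t$ and $T(\mu)\to 2t-t^2$.

We prove Theorem \ref{main} in \S2 and Proposition \ref{sharp} in \S3.

\textbf{Notation.} The identity matrix is denoted by $I$, and $\mathcal{I}=\{\lambda I:\lambda\in\RR\}$ is the line of scalar matrices. The centraliser of $X$ is the linear subspace $C(X)=\{Y\in\M_2(\RR):XY=YX\}$. The standard basis of $\RR^2$ is $e_1,e_2$.

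\section{Proof of Theorem \ref{main}}

Let $X\in\M_2(\RR)\setminus\mathcal{I}$. Some $v\in\{e_1,e_2,e_1+e_2\}$ is not an eigenvector of $X$, since otherwise $X$ would be diagonal with equal diagonal entries. Thus $v,Xv$ is a basis of $\RR^2$. If $Y\in C(X)$ and $Yv=0$, then also $Y(Xv)=X(Yv)=0$, and so $Y=0$. The linear map $Y\mapsto Yv$ therefore embeds $C(X)$ in $\RR^2$, whence $\dim C(X)\leq2$ and $\mu(C(X))\leq\delta(\mu)$.

As $\mathcal{I}$ is a line, we also have $\mu(\mathcal{I})\leq\delta(\mu)\leq 1$. Summing over the non-commuting pairs now gives
\[
1-T(\mu)=\sum_{X\in\supp(\mu)\setminus\mathcal{I}}\mu(X)\big(1-\mu(C(X))\big)\geq(1-\delta(\mu))^2,
\]
which is \eqref{bound}. \qed

\medskip

The same proof works verbatim over any field.

\section{Proof of Proposition \ref{sharp}}

Let $\mu$ be the uniform probability measure on
\[
\mathscr{A}=\{I,2I,\dots,mI\}\cup\{X_1,\dots,X_N\},
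\ \ \text{where} \ \
X_j=\begin{pmatrix}0&1\\ j&j^2\end{pmatrix}.
\]
Any three of $I,X_1,\dots,X_N$ are linearly independent. Indeed, only $I$ has a non-zero top-left entry, and any three distinct vectors of the form $(1,j,j^2)$ have non-zero Vandermonde determinant. Hence a subspace of dimension at most $2$ has at most $m+1$ elements of $\mathscr{A}$ if it contains $I$, and at most $2\leq m+1$ if it does not. The span of $I$ and $X_1$ has exactly $m+1$, so $\delta(\mu)=(m+1)/(m+N)$.

The top-left entry of $X_jX_k$ is $k$. The non-commuting ordered pairs in $\mathscr{A}$ are therefore exactly the pairs $(X_j,X_k)$ with $j\neq k$. Since $1-\delta(\mu)=(N-1)/(m+N)$, we conclude that
\[
1-T(\mu)=\frac{N(N-1)}{(m+N)^2}=\frac{N}{N-1}\,(1-\delta(\mu))^2,
\]
as claimed. \qed

\begin{thebibliography}{9}

\bibitem{AW2026}
M. Afifurrahman, W. B. Wicaksono, \emph{Statistics of centralizers of integer matrices}, arXiv:2611.11287.

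\bibitem{BSW2025}
T. Browning, W. Sawin, V. Y. Wang, \emph{Pairs of commuting integer matrices}, Math. Ann. \textbf{393} (2025), 1863--1880.

\bibitem{CM2025}
J. Chapman, A. Mudgal, \emph{On commuting integer matrices}, arXiv:2504.15839, to appear in Trans. Amer. Math. Soc.

\bibitem{ET1968}
P. Erd\H{o}s, P. Tur\'an, \emph{On some problems of a statistical group-theory. IV}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 413--435.

\bibitem{FF1960}
W. Feit, N. J. Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960), 91--94.

\bibitem{Gu1973}
W. H. Gustafson, \emph{What is the probability that two group elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{Mu2024}
A. Mudgal, \emph{On commuting pairs in arbitrary sets of $2\times2$ matrices}, arXiv:2411.10404.

\bibitem{Ne1989}
P. M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

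\end{thebibliography}

\end{document}
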